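# Minimax prediction for sparse regressions: the ultra-high dimensional blow-up for every covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prediction in a $k$-sparse linear regression with $p$ random covariates and $n$ observations. For Gaussian designs, Verzelen showed that the worst-case minimax risk grows exponentially in $k\log(p/k)/n$. He left open the dependence on the covariance $\Sigma$ and the case of non-Gaussian designs. We attach to $(k,\Sigma)$ a geometric dimension $d^*(r)$. For every $k,p,\Sigma$ and every design whose one-dimensional marginals have bounded densities, the number of observations needed to reach the risk $r^2\sigma^2$ is of order $d^*(r)$. For large $r$ it equals $(1+O(1/\sqrt{\log r}))\,d^*(r)+O(1)$, and this relative error is optimal. For sub-Gaussian designs, an estimator that knows neither $k$, $\sigma$ nor $\Sigma$ attains the leading term up to a factor arbitrarily close to one. No moment assumption can replace sub-Gaussianity there. We also find the worst-case risk up to a constant factor: for $k\le n/2$ it is $(ep/k)^{2k/(n-k)}-1$.

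## 1. Introduction

Sparsity makes regression possible when the covariates outnumber the observations, but only up to a point. Beyond it, the error of every procedure grows very quickly. Where this happens, and how fast the error grows, should depend on the correlations between the covariates. This paper computes that dependence.

### 1.1. Linear regression with a random design

The data are
$$\mathbf Y=\mathbf X\theta_0+\boldsymbol\epsilon .$$
The $n$ rows of $\mathbf X$ are independent copies of a centered row vector $X\in\mathbb R^p$ with covariance $\Sigma\neq0$. The noise is independent of $\mathbf X$ and, unless stated otherwise, has law $\mathcal N(0,\sigma^2I_n)$. The parameter lies in the set $\Theta[k,p]$ of vectors with at most $k$ non-zero entries, where $1\le k\le p$.

### 1.2. Minimax risks and ultra-high dimensionality

Write $|\cdot|$ for the Euclidean norm. For a given design, the minimax prediction risk and its inverse function, the minimax sample size, are
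$$\mathcal R_n=\inf_{\hat\theta}\sup_{\theta_0\in\Theta[k,p]}\frac{\mathbb E|\sqrt\Sigma(\hat\theta-\theta_0)|^2}{\sigma^2},\qquad N^*(r)=\min\{n\ge1:\mathcal R_n\le r^2\}.$$
For Gaussian designs, Verzelen [16, Proposition 5.1 and Theorem 5.2] bounded $\mathcal R_n$ by expressions of the form
$$C_1\frac kn\log\Big(\frac{ep}k\Big)\exp\Big[C_2\frac kn\log\Big(\frac{ep}k\Big)\Big].\tag{1.1}$$
His upper bound holds for all $\Sigma$ and $k\le(n-1)/4$, and is attained without knowing $k$ or $\sigma$. His lower bound holds for $\Sigma=I_p$ and $k\le p^{1/3}$. The constants $C_2$ differ, so in ultra-high dimension, where $k\log(p/k)\gg n$, even the worst-case risk is determined only up to a power. The dependence on $\Sigma$ and the extension to non-Gaussian laws are posed as open questions in [16, Sections 3.1 and 8].

### 1.3. Contribution and related work

For the standard Gaussian design, the risk is $(2+o(1))k\log(p/k)/n$ when this quantity and $k/p$ tend to zero [14, 6]. For the same design and binary signals with $k=o(\sqrt p)$, Reeves, Xu and Zadik [12] located the recovery threshold at $2k\log(p/k)/\log(1+k/\sigma^2)$. Wu and Verdú [17] related stable recovery of i.i.d. signals to the dimension of their law.

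For general parameter sets, local entropy governs the minimax rate over bounded classes, up to constants [2, 9, 11]. Jalal et al. [7] treat arbitrary priors under a Gaussian design. Their upper and lower sample sizes differ by a logarithm of the signal-to-noise ratio, and this logarithm is what drives the blow-up.

We prove three results.

1. **Every covariance, and non-Gaussian designs.** Theorem 3.1 determines $N^*(r)$ up to a constant factor for all $r$, and with leading constant one as $r\to\infty$. There is no condition on $k$, $p$ or $\Sigma$, and the design needs only two moments and bounded marginal densities. The remainder is optimal (Proposition 3.2).
2. **The worst case up to a constant factor.** Theorem 3.3 replaces (1.1) by a formula with no unspecified constant in the exponent. For Gaussian designs it covers every $k$ for which the risk is finite.
3. **Adaptation.** For sub-Gaussian designs, one estimator is nearly optimal for all $k,\sigma,\Sigma$, under any noise of finite variance (Theorem 3.4). This fails under moment assumptions alone (Proposition 3.5).

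The main tools come from geometric measure theory. Lemma 2.1 is a variant of Frostman's lemma. Lemma 5.2 adapts Kaufman's energy proof of Marstrand's projection theorem; see [8] for both. Truncated energies and covers with restricted radii are used for projections in [5, 3].

### 1.4. Organization of the paper

Section 2 introduces $d^*$. The results are stated in Section 3 and discussed in Section 4. Sections 5 and 6 prove the lower and upper bounds. Section 7 contains the deviation inequalities.

## 2. Notations and preliminaries

### 2.1. Assumptions on the design

Fix $L\ge1$. The first assumption below is in force throughout. The second is used only for adaptation.

**(A.1)** If $|\sqrt\Sigma v|=1$, then $Xv$ has a density bounded by $L$.

**(A.2)** If $|\sqrt\Sigma v|=1$, then $\mathbb Ee^{tXv}\le e^{L^2t^2/2}$ for all real $t$.

Gaussian designs, and all log-concave designs, satisfy (A.1) with $L=1$. It also holds for any linear image of a vector with independent standardized entries whose densities are bounded by $L/\sqrt2$ [13, Theorem 1.2].

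Constants $c,C,C_1,\dots$ are positive, may change from line to line, and depend only on $L$ unless stated otherwise. Balls $B(x,s)$ are closed and may have radius zero. A ball of radius $w\sqrt n$ in $\mathbb R^n$ has volume at most $(2\pi ew^2)^{n/2}$.

Let $F$ be the range of $\Sigma$ and put
$$T=\sqrt\Sigma\,\Theta[k,p]\subset F .$$
This is a union of at most $\binom pk$ subspaces of dimension $k\wedge\operatorname{rank}\Sigma$, so it is invariant under dilations. In the proofs we take $\sigma=1$. We also replace $X$ by $X\Sigma^{-1/2}$, with the inverse taken on $F$, and $\theta_0$ by $\sqrt\Sigma\theta_0$. Then $X$ is isotropic on $F$, $\theta_0\in T$, and the loss is $|\hat\theta-\theta_0|^2$.

### 2.2. The effective dimension

Set $h_d(s)=(1+s^2)^{d/2}$.

**Definition.** For $r>0$, let $d^*(r)$ be the supremum of the $d\ge0$ for which some probability $\mu$ on $T$, carried by a ball of radius $r$, satisfies
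$$\mu(B(x,s))\le\frac{h_d(s)}{h_d(r)}\qquad\text{for all }x\in F,\ s\ge0.$$
We call such a $\mu$ a *witness* for $d$ at radius $r$.

To interpret this, suppose that details of $\theta_0$ below scale $s$ are treated as noise. Each observation then carries about $\frac12\log\frac{1+r^2}{1+s^2}$ units of information, whereas locating $\theta_0$ at scale $s$ requires $\log(1/\mu(B(\theta_0,s)))$ units. A witness is a prior for which this takes at least $d$ observations at every scale.

**Lemma 2.1.** If $d>d^*(r)$, there are countably many points $x_i\in F$ and radii $0\le s_i<r$ such that
$$T\subset\bigcup_iB(x_i,5s_i),\qquad\sum_{i:\,|x_i-x|\le R}h_d(s_i)\le h_d(R+r)\quad\text{for all }x,R.\tag{2.1}$$

*Proof.* Let $(y_j)$ be a dense sequence of distinct points of $T$. Successively give each $y_j$ the largest mass that keeps the mass of every ball $B(x,s)$ at most $h_d(s)$. At each step only finitely many constraints matter, namely those of the smallest balls enclosing subsets of $\{y_1,\dots,y_j\}$. Hence the final measure $\nu$ satisfies all the constraints, and each $y_j$ lies in a ball $B_j$, of radius $t_j$, with $\nu(B_j)=h_d(t_j)$.

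If $t_j>0$, the normalized restriction of $\nu$ to $B_j$ is a witness for $d$ at radius $t_j$. By the monotonicity in Lemma 2.2(b) below, whose proof does not use the present lemma, $t_j<r$.

Vitali's covering lemma extracts from the balls of positive radius a disjoint family whose fivefold dilates cover them. Add the balls of radius zero that lie in no selected ball, and call the resulting disjoint family $B(x_i,s_i)$. The sum in (2.1) is at most $\nu(B(x,R+r))$. Since $h_d\ge1$, the family is locally finite. So $\bigcup_iB(x_i,5s_i)$ is closed, and therefore contains $T$. ∎

Let $M(u)$ be the largest number of unit balls needed to cover the intersection of $T$ with a ball of radius $u$.

**Lemma 2.2.**

(a) $d^*(r)\ge(k\wedge\operatorname{rank}\Sigma)(1+r^{-2})$.

(b) $d^*(r)$ is non-increasing and $d^*(r)\log(1+r^2)$ is non-decreasing. Consequently $r^2d^*(r)$ and, for $r>1$, $d^*(r)\log r$ are non-decreasing.

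(c) For $u>1$,
$$\frac{2\log M(u)}{\log(1+121u^2r^2)}\le d^*(r)\le\frac{2\log M(u)}{\log\frac{1+r^2}{1+r^2/u^2}}.$$

*Proof.* (a) The uniform law on a $j$-dimensional ball of radius $r$ gives mass at most $(s/r)^j$ to balls of radius $s$. For $d=j(1+r^{-2})$, the function $s^j/h_d(s)$ increases on $[0,r]$.

(b) Let $R=Kr$ with $K>1$. Contract a witness for $d$ at radius $R$ by the factor $K$. Balls of radius $s\le r$ get mass at most
$$\Big(\frac{K^{-2}+s^2}{K^{-2}+r^2}\Big)^{d/2}\le \frac{h_d(s)}{h_d(r)}.$$
Conversely, dilate a witness for $d$ at radius $r$. Balls of radius $s\le R$ get mass at most $\big(\frac{K^2+s^2}{K^2+R^2}\big)^{d/2}$. The logarithm of this bound is convex in $\log(1+s^2)$. At $s=0$ and $s=R$ the bound equals $h_{d'}(s)/h_{d'}(R)$, where $d'=d\log(1+r^2)/\log(1+R^2)$. So we obtain a witness for $d'$ at radius $R$.

(c) A witness gives mass at least $1/M(u)$ to some ball of radius $r/u$, which proves the upper bound. If $d>d^*(r)$, then (2.1) covers $T\cap B(x,5ur)$ by at most $h_d(11ur)$ balls of radius $5r$. This proves the lower bound. ∎

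## 3. Main results

### 3.1. Arbitrary covariance

**Theorem 3.1.** For all $k,p,\Sigma$, every design satisfying (A.1), and every $r>0$,
$$c\,d^*(r)\le N^*(r)\le C\,d^*(r).\tag{3.1}$$
For $r\ge2$,
$$\Big(1-\frac C{\sqrt{\log r}}\Big)d^*(r)-1\ \le\ N^*(r)\ \le\ \Big(1+\frac C{\sqrt{\log r}}\Big)d^*(r)+6.\tag{3.2}$$
The upper bounds remain valid for any independent noise variables with $\mathbb E\epsilon_l^2\le\sigma^2$.

Thus, to first order, the blow-up depends on the design only through $\Sigma$.

**Remark 3.1 [Covering numbers].** Lemma 2.2(c) with $u=2\vee r$ shows that $N^*(r)$ is of order $\log M(2\vee r)/\log(1+r^2)$. For small $r$ this is the classical local entropy rate.

The number $M(r)$ does not give the constant in (3.2). Take $k=1$ and $\log p\gg\log r\gg1$. For $\Sigma=I_p$, Theorem 3.3 gives $N^*(r)\sim\log p/\log r$. For the block design of Section 5.4 with $p_1=p_2=\sqrt p$ and $K=r/3$, asymptotically half as many observations suffice, by (5.2). In both cases $p\le M(r)\le3rp$.

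One could hope for a formula giving $\mathcal R_n$ itself, up to a constant factor, in terms of $(n,k,\Sigma)$. No such formula exists.

**Proposition 3.2 [The remainder is optimal].** There is a numerical $L$ with the following property. Let $r$ be large enough, $\lambda=\sqrt{\log r}$, $n\ge\log r$ and $k=1$. There are two designs satisfying (A.1), with the same covariance, such that $N^*(r)>n$ for the first and $N^*(re^{-\lambda})\le(1-1/\lambda)n$ for the second.

For these designs the values of $N^*(r)$ differ by a relative amount of at least $1/\sqrt{\log r}$. The values of $\mathcal R_n$ differ by a factor of at least $e^{2\lambda}$.

### 3.2. Worst-case covariance

**Theorem 3.3.** Assume (A.1) and $k\le n-5$, or assume that the design is Gaussian and $k\le n-2$. Put
$$\Delta=\Big(\frac{ep}k\Big)^{2k/(n-k)}-1 .$$
Then $\mathcal R_n\le C^{n/(n-k)}\Delta$ for every $\Sigma$, and $\mathcal R_n\ge C^{-n/(n-k)}\Delta$ when $\Sigma=I_p$.

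**Remark 3.2 [Range of sparsities].** For $k\le n/2$ the two bounds differ by a constant factor, however large $p$ is. For larger $k$, the factor $C^{n/(n-k)}$ has the effect of changing the constant $e$ in $ep/k$. For the standard Gaussian design and $k\ge n-1$, the risk is infinite even when the support is known [10].

### 3.3. Adaptation to the sparsity, the variance and the covariance

**Theorem 3.4.** Fix $0<\eta\le1/10$. The estimator $\tilde\theta$ of Section 6.4, which depends only on the data and on $\eta$, has the following property with $C=C(L,\eta)$.

Assume (A.1) and (A.2). Let $\boldsymbol\epsilon$ be any random vector independent of $\mathbf X$ with $\mathbb E|\boldsymbol\epsilon|^2\le n\sigma^2$. For all $k,\Sigma,\sigma$ and $r$,
$$\sup_{\theta_0\in\Theta[k,p]}\mathbb E|\sqrt\Sigma(\tilde\theta-\theta_0)|^2\le r^2\sigma^2$$
if $n\ge Cd^*(r)$. The same holds if $r\ge C$ and $n\ge(1+4\eta)d^*(r)+C$.

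With heavier tails, ignorance of $\Sigma$ costs a fixed proportion of the sample.

**Proposition 3.5 [Moments do not suffice].** For every integer $q\ge2$ there is an $L$ with the following property. Let $k=1$, $n\ge16(q+4)$, and let $r$ be large enough in terms of $(q,n)$. There is a design satisfying (A.1) and $\mathbb E|Xv|^q\le L^q|\sqrt\Sigma v|^q$ for which
$$N^*(r)\le\Big(1-\frac1{2q+8}\Big)n .$$
Yet every estimator based on $n$ observations has maximal risk above $r^2\sigma^2$ for one of the designs obtained by permuting the covariates.

## 4. Discussion

Some assumption such as (A.1) is needed. If $p\ge2$ and the entries of $X$ are independent signs, two columns of $\mathbf X$ coincide with positive probability, and $\mathcal R_n=\infty$.

For bounded $r$ we determine $N^*(r)$ only up to a constant factor. Proposition 3.2 concerns the whole class (A.1), and does not exclude a finer formula for Gaussian designs alone. As in [16], the estimators are theoretical tools and are not computationally efficient. We do not treat the dependence on $\Sigma$ in the testing problems of [16].

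## 5. Proofs of the minimax lower bounds

### 5.1. Two general lemmas

In both lemmas, $\mu$ is a prior on $T$ carried by $B(x_0,R)$. The first is standard; see [4] for this form of Fano's inequality.

**Lemma 5.1.** We always have $\mathcal R_n\ge1/n$. If every ball of radius $t$ has $\mu$-mass at most $e^{-H}$, then
$$\mathcal R_n\ge t^2\Big(1-\frac{nR^2/2+\log2}H\Big).$$

*Proof.* Put a $\mathcal N(0,a^2)$ prior on a line of $T$ with unit direction $v$. The Bayes risk is $\mathbb E(a^{-2}+|\mathbf Xv|^2)^{-1}\ge(a^{-2}+n)^{-1}$. Let $a\to\infty$.

For the second claim, comparison with the law at $x_0$ bounds the mutual information between $\theta_0\sim\mu$ and the data by $nR^2/2$. Under the product of their marginals, the event $\{|\hat\theta-\theta_0|\le t\}$ has probability at most $e^{-H}$. By data processing, its true probability $P$ satisfies $PH-\log2\le nR^2/2$. ∎

Write $\psi(s)=\sup_{x\in\operatorname{supp}\mu}\mu(B(x,s))$.

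**Lemma 5.2.** Let $R\ge1$ and $t\ge1/2$. Then $\mathcal R_n\ge t^2/2$ provided that
$$\sum_{s\in\{1,2,4,\dots\},\ s\le4t}\Big(\frac{24LR}s\Big)^n\psi(s)\le\frac1{16}.\tag{5.1}$$

*Proof.* Let $\theta_0\sim\mu$. By Markov's inequality, the ball $\{y:|y-\mathbf Xx_0|^2\le8nR^2\}$ contains $\mathbf Y$ with probability at least $3/4$. Its volume is at most $(12R)^n$. With $\varphi$ the standard Gaussian density on $\mathbb R^n$, put
$$g(y)=\int_{B(\hat\theta(\mathbf X,y),t)}\varphi(y-\mathbf Xx)\,\mu(dx).$$
The Cauchy–Schwarz inequality gives
$$\mathbb P(|\hat\theta-\theta_0|\le t)\le\frac14+\Big[(12R)^n\,\mathbb E\!\int g^2\Big]^{1/2}.$$
Two points of a ball of radius $t$ are within $2t$ of each other. Hence, with $\phi$ the $\mathcal N(0,2)$ density,
$$\mathbb E\!\int g^2\le\iint_{|x-x'|\le2t}\big[\mathbb E\,\phi(X(x-x'))\big]^n\,d\mu\,d\mu .$$
By (A.1), the bracket is at most $L/(1\vee|x-x'|)$. This is at most $2L/s$, where $s\le 4t$ is the smallest element of $\{1,2,4,\dots\}$ with $s\ge|x-x'|$. So (5.1) gives $\mathbb P(|\hat\theta-\theta_0|\le t)\le1/2$. ∎

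### 5.2. Lower bounds in Theorem 3.1

For bounded $r$, (3.2) follows from (3.1) by enlarging $C$. So first let $r\ge r_0$, a large constant, and put $\lambda=\sqrt{\log r}$ and $R=8r(200L)^\lambda$.

Take $d<d^*(R)$, a witness for $d$ at radius $R$, and $1\le n\le(1-1/\lambda)d-1$. Then $\psi(s)\le(\sqrt2s/R)^d$ for $s\ge1$, and $d\ge n+1\ge2$. With $t=2r$, the sum in (5.1) is at most
$$2(34L)^d(8r/R)^{d-n}\le2(34/200)^d\le1/16 .$$
Thus $\mathcal R_n\ge2r^2$, which shows that $N^*(r)\ge(1-1/\lambda)d^*(R)-1$. By Lemma 2.2(b),
$$d^*(R)\ge d^*(r)\frac{\log r}{\log R}\ge(1-C/\lambda)d^*(r).$$
This gives the lower bound in (3.2). Since $N^*\ge1$, it also gives that in (3.1) for $r\ge r_0$.

Now let $r\le r_0$. Dilate by $4$ a witness for $d^*(r)/2$ at radius $r$. Balls of radius $2r$ then have mass at most $e^{-H}$, with $H=cr^2d^*(r)$. If $H\ge4\log2$, Lemma 5.1 gives $\mathcal R_n\ge2r^2$ for $n\le H/(32r^2)$. Otherwise $N^*(r)\ge r^{-2}\ge c'd^*(r)$. ∎

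### 5.3. Lower bound in Theorem 3.3

Let $m=n-k$ and $q=\lfloor p/k\rfloor$. Given $R>0$, put $a=R/(2\sqrt k)$. Form $k$ disjoint groups of $q$ coordinates. Independently in each group, choose one coordinate uniformly and give it a value uniform on $[a,2a]$. This defines a prior $\mu$ on $B(0,R)$.

For $x\in\operatorname{supp}\mu$, apply Markov's inequality to $\exp(-\gamma^2|\theta_0-x|^2/a^2)$. With $y=s/R$, this gives
$$\psi(s)\le e^{4k\gamma^2y^2}\Big(\frac{\sqrt\pi}{q\gamma}+e^{-2\gamma^2}\Big)^k .$$
Choose $\gamma^2=y^{-2}+\frac12\log q$. Since $e^{-2/y^2}\le y$,
$$\psi(s)\le\big(3e^4\,y\,q^{2y^2-1}\big)^k .$$
Put $\rho=q^{k/m}$, so that $1+\Delta\le(2e)^{2n/m}\rho^2$. Put also $K=C_1^{n/m}$, with $C_1$ large.

**Case 1: $\rho\ge K^4$.** Take $R=\rho/K\ge\sqrt\rho$ and $t=R/8$. The term of index $s$ in (5.1) is at most $C^ns^{-m/4}g(s)^m$, where
$$g(s)=s^{1/4}y^{-1}\rho^{2y^2-1}.$$
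The function $\log g$ is convex in $\log s$. Moreover $g(1)=\rho^{2/R^2}/K\le3/K$ and $g(R/2)\le2\rho^{-1/4}\le2/K$. So $g\le3/K$ on $[1,R/2]$, and the sum is at most $4(3C/C_1)^n\le1/16$. Lemma 5.2 gives
$$\mathcal R_n\ge\frac{\rho^2}{128K^2}\ge C^{-n/m}(1+\Delta).$$

**Case 2: $\rho<K^4$.** Now $\Delta\le(1+\Delta)\log(1+\Delta)\le C^{n/m}\frac kn\log\frac{ep}k$. For $y_0=e^{-6}/3$ we have $\psi(y_0R)\le e^{-H}$, where
$$H=k\Big(2+\frac12\log q\Big)\ge\frac k2\log\frac{ep}k .$$
Lemma 5.1 with $R^2=H/(2n)$ and $t=y_0R/2$ gives $\mathcal R_n\ge cH/n$. ∎

### 5.4. Proof of Proposition 3.2

The *block design* with parameter $K\ge10$ has covariates
$$X_{ij}=KG_i+\xi_{ij},\qquad i\le p_1,\ j\le p_2,$$
where the $G_i$ and $\xi_{ij}$ are independent and standardized. For $k=1$, the set $T$ is isometric to the union of the lines $\mathbb R(Ke_i+e_{ij})$, where the $e_i$ and $e_{ij}$ are orthonormal. We claim that for $r\ge K/3$,
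$$d^*(r)\le\max\Big\{\frac{\log(6Kp_1)}{\log(K/5)},\ \frac{\log(2rp_2)}{\log(r/2)}\Big\}.\tag{5.2}$$
This remains true if one more block, consisting of a single independent covariate, is added.

Consider a witness for $d$, carried by a ball $B$ of radius $r$. If $T\cap B$ lies in one block, it is covered by at most $2rp_2$ unit balls. So $1\le2rp_2(2/r)^d$.

Otherwise every point of $T\cap B$ has norm at most $2r$, because distinct blocks are orthogonal. Each such point is within $2r/K$ of a segment $[-2r,2r]e_i$. So $T\cap B$ is covered by at most $6Kp_1$ balls of radius $3r/K\ge1$, and $1\le6Kp_1(5/K)^d$. This proves (5.2).

Now fix a large numerical constant $b$ and set
$$L=e^{b^2},\quad K=e^{b\lambda},\quad W=9r/K,\quad p_1=\lceil(96K)^n\rceil,\quad p_2=\lceil W^n\rceil .$$
Consider the Gaussian block design with parameter $K$, which satisfies (A.1) with constant $1$. Take the uniform prior on the points $W(Ke_i+e_{ij})$, with $R=2KW$ and $t=KW/4$. We have $\psi(s)=1/(p_1p_2)$ for $s\le W$, and $\psi(s)\le1/p_1$ for $s\le KW$. The sum in (5.1) is at most $4(48K)^n/p_1\le1/16$. So this design has $\mathcal R_n\ge81r^2/32$.

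**First design.** Take $X_{ij}=\zeta KG_i+\xi_{ij}$ with Gaussian $G_i,\xi_{ij}$. Here $\zeta\ge1$ is independent of them, $\mathbb P(\zeta=1)=1-1/(2n)$ and $\mathbb E\zeta^2=L^2$. Conditioning on $\zeta$ shows that (A.1) holds with constant $L$.

With probability at least $1/2$, all $n$ rows have $\zeta=1$. On this event the data come from the previous design, whose loss is smaller. Hence $\mathcal R_n\ge81r^2/64$ and $N^*(r)>n$.

**Second design.** Take the Gaussian block design with parameter $LK$, which has the same covariance. At radius $re^{-\lambda}$, the two terms of (5.2) are
$$n\,\frac{b\lambda+\log96}{b\lambda+b^2-\log5}+O(1)\qquad\text{and}\qquad n\,\frac{\lambda^2-b\lambda+\log9}{\lambda^2-\lambda-\log2}+O(1).$$
For $b\ge4$, $n\ge\lambda^2$ and large $r$, both are at most $n(1-b/(2\lambda))$. The constant in (3.2) is numerical for Gaussian designs. So for $b$ large enough, $N^*(re^{-\lambda})\le(1-1/\lambda)n$. ∎

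### 5.5. Proof of Proposition 3.5

Put $\gamma=1/(q+4)$, $K=3r$ and $p_1=p_2=\lceil K^{(1-\gamma)n}\rceil$. Take the block design with Gaussian $G_i$, and add an independent Gaussian covariate $X_0=KG_0$. Let the $\xi_{ij}$ have the standardized Student density $f$ with $q+1$ degrees of freedom. Then $f(x)\ge c(1+|x|)^{-q-2}$ and $\log f$ is Lipschitz.

Assumption (A.1) follows from [13], and the moment bound from Rosenthal's inequality. We keep $n$ fixed and let $K\to\infty$. By (5.2) and (3.2), eventually
$$N^*(r)\le(1-\gamma)n+8\le(1-\gamma/2)n .$$

Permute the covariates uniformly at random, and let $J$ be the position of $X_0$. In the original coordinates, let $\theta_0$ be the $J$-th basis vector, so that $\mathbf Y=\mathbf X_0+\boldsymbol\epsilon$.

Reveal the columns $\mathbf G_i$ for $i\ge1$, and let $i^*$ minimize $|\mathbf Y-K\mathbf G_i|$. Reveal also the positions of all $X_{ij}$ with $i\ne i^*$. The posterior probability $\pi_j$ that a remaining column, with value $x$, is $\mathbf X_0$ is proportional to
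$$w(x)=\frac{\exp\big(-|x|^2/(2K^2)-|\mathbf Y-x|^2/2\big)}{f^{\otimes n}(x-K\mathbf G_{i^*})}.$$

We have $|\mathbf Y-K\mathbf G_{i^*}|=O_P(Kp_1^{-1/n})=O_P(K^\gamma)$. Given $\mathbf Y$ and the $\mathbf G_i$, the number of columns of block $i^*$ within distance $1$ of $\mathbf Y$ is binomial. Its mean is at least
$$p_2K^{-\gamma(q+2)n}/O_P(1)\ge K^{\gamma n}/O_P(1).$$
So this number exceeds $K^3$ with probability tending to one. Uniformly over these columns, and also for $x=\mathbf X_0$, we have $\log w(x)-\log w(\mathbf Y)=O_P(1)$. Hence $\pi_J=O_P(K^{-3})$.

The loss is at least $K^2(\hat\theta_J-1)^2+\sum_{j\ne J}\hat\theta_j^2$. Its posterior mean is therefore at least $\frac12\sum_j\min(K^2\pi_j,1-\pi_j)$. So the Bayes risk is at least
$$\frac{K^2}2\,\mathbb P\Big(\pi_J\le\frac1{2K^2}\Big),$$
which eventually exceeds $r^2=K^2/9$. ∎

## 6. Procedures and proofs of the minimax upper bounds

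For any random variable $V\ge0$, Fubini's theorem gives
$$\mathbb EV^2=\frac83\int_0^\infty R\,\mathbb P(R<V\le2R)\,dR.\tag{6.1}$$

### 6.1. Estimation on a weighted net

Given points $x_i$ and tolerances $\tau_i\ge1$, let $\hat\theta=x_{\hat\imath}$, where $\hat\imath$ maximizes
$$\ell_i=\prod_{l=1}^n\Big(1+\frac{(\mathbf Y-\mathbf Xx_i)_l^2}{\tau_i^2}\Big)^{-1}.$$
The estimates below give $\sum_i\mathbb E\ell_i<\infty$, so a maximizer exists almost surely. We use the square-root argument familiar from [1]. For any index $i_0$ and any set $I$ of indices,
$$\mathbb P(\hat\imath\in I)\le\mathbb E\Big(\sum_{i\in I}\ell_i/\ell_{i_0}\Big)^{1/2}\le\Big(\mathbb E\ell_{i_0}^{-1}\sum_{i\in I}\mathbb E\ell_i\Big)^{1/2}.\tag{6.2}$$
This remains true if all the $\ell_i$ are multiplied by a common positive random factor.

**Lemma 6.1.** Let $5\le m\le n$ and $\rho\ge1$. Suppose that $T\subset\bigcup_iB(x_i,5\tau_i)$ and
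$$\sum_{i:\,|x_i-x|\le R}\tau_i^n\le3^n\rho^mR^{n-m}\qquad(x\in T,\ R\ge\rho).$$
Then $\mathcal R_n\le C_2^{n/m}\rho^2$ for a constant $C_2\ge1$.

*Proof.* Choose $i_0$ with $|\theta_0-x_{i_0}|\le5\tau_{i_0}$. Then $\mathbb E\ell_{i_0}^{-1}\le27^n$. By (A.1), $\mathbb E\ell_i\le(\pi L\tau_i/|\theta_0-x_i|)^n$. So for $R\ge\rho$, (6.2) gives
$$\mathbb P(R<|\hat\theta-\theta_0|\le2R)\le C^n(\rho/R)^{m/2}.$$
Since $m/2\ge5/2$, (6.1) concludes the proof. ∎

**Lemma 6.2.** If $\rho\le1$ and $n\ge Cd^*(\rho)$, then $\mathcal R_n\le C\rho^2$.

*Proof.* Take the points of Lemma 2.1 for the radius $\rho$ and $d=2d^*(\rho)$. Let every $\tau_i$ equal the constant $\tau$ of Lemma 7.1, and multiply the $\ell_i$ by $\prod_l(1+\epsilon_l^2/\tau^2)$. Lemma 7.1 gives $\mathbb E\ell_i\le(1+c|\theta_0-x_i|^2)^{-n/2}$.

Choose $i_0$ with $|\theta_0-x_{i_0}|\le5\rho$. Conditioning on $\boldsymbol\epsilon$ gives $\mathbb E\ell_{i_0}^{-1}\le(1+25\rho^2)^n$. For $R\ge C_1\rho$, this is at most $(1+cR^2)^{n/8}$.

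The number of $x_i$ within $2R$ of $\theta_0$ is at most $h_d(3R)$. This is at most $(1+cR^2)^{n/4}$ when $n/d$ is large enough. By (6.2),
$$\mathbb P(R<|\hat\theta-\theta_0|\le2R)\le(1+cR^2)^{-n/16}\qquad(R\ge C_1\rho).$$
Thus (6.1) bounds the risk by $C(\rho^2+1/n)$. Finally, $1/n\le\rho^2$ by Lemma 2.2(a). ∎

Both proofs use only that the noise variables are independent with second moments at most one.

### 6.2. Upper bounds in Theorem 3.1

Let $r\ge r_0$, a large constant, and put $\lambda=\sqrt{\log r}$. Set
$$\rho=rC_2^{-\lambda},\qquad n=\lfloor(1+1/\lambda)d^*(\rho)\rfloor+6,\qquad d=\frac{n-5}{1+1/\lambda}.$$
Then $d>d^*(\rho)$, and $m=n-d=5+d/\lambda$ satisfies $n/m\le2\lambda$.

Apply Lemma 2.1 at radius $\rho$, and put $\tau_i=\sqrt{1+s_i^2}$. For $R\ge\rho$,
$$\sum_{|x_i-x|\le R}\tau_i^n\le(\sqrt2\rho)^mh_d(2R)\le3^n\rho^mR^{n-m}.$$
Lemma 6.1 gives $\mathcal R_n\le C_2^{2\lambda}\rho^2=r^2$. By Lemma 2.2(b), $d^*(\rho)\le(1+C/\lambda)d^*(r)$. This proves both upper bounds for $r\ge r_0$.

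For $r\le r_0$, apply Lemma 6.2 with $\rho=r/K$, where $K$ is a large constant, and use $d^*(\rho)\le K^2d^*(r)$. ∎

### 6.3. Upper bound in Theorem 3.3

Let $m=n-k$. We have $M(2)\le\binom pk5^k$. So (3.1) and Lemma 2.2(c) give $N^*(r)\le C_1k\log(ep/k)/r^2$ for $r\le1$. Since $\Delta\ge\frac kn\log\frac{ep}k$, this yields $\mathcal R_n\le C_1\Delta$ when $\Delta\le1/C_1$. It remains to prove that $\mathcal R_n\le C^{n/m}(1+\Delta)$.

Suppose that $m\ge5$. Take a maximal $1$-separated set in each subspace of $T$, with all $\tau_i=1$. A ball of radius $R\ge1$ contains at most $\binom pk(3R)^k$ of these points. Lemma 6.1 applies with $\rho=(ep/k)^{k/m}$ and gives the claim.

Suppose now that the design is Gaussian and $2\le m\le4$. We use least squares over $T$. If $\operatorname{rank}\Sigma<k$, then $T$ is a subspace and the risk is at most $n$.

Otherwise let $V$ be one of the $k$-dimensional subspaces of $T$. Let $\theta_V$ be the projection of $\theta_0$ on $V$, and $\hat\theta_V$ the least-squares estimator on $V$. Put $a=|\theta_0-\theta_V|$ and $\xi=\mathbf Y-\mathbf X\theta_V$. The restriction of $\mathbf X$ to $V$ is standard Gaussian and independent of $(\xi,\boldsymbol\epsilon)$. Conditionally on this pair, its polar decomposition gives
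$$|\mathbf Y-\mathbf X\hat\theta_V|^2=\beta|\xi|^2,\qquad|\hat\theta_V-\theta_V|^2=(1-\beta)|\xi|^2/Z,$$
with $\beta\sim\mathrm{Beta}(m/2,k/2)$ and $Z\sim\chi^2_{m+1}$ independent. Here $\mathbb P(\beta\le x)\le(Cnx)^{m/2}$ and $\mathbb EZ^{-m/2}\le C$.

The subspace $V$ can be selected only if $\beta|\xi|^2\le|\boldsymbol\epsilon|^2$. Hence
$$\mathbb E\big[|\hat\theta_V-\theta_0|^m;\ V\text{ selected}\big]\le C\,\mathbb E\Big[(a^m+|\xi|^m)\frac{n^{m/2}|\boldsymbol\epsilon|^m}{|\xi|^m}\Big]\le Cn^m .$$
The last step uses $\mathbb E[a^m|\xi|^{-m}\mid\boldsymbol\epsilon]\le\mathbb EZ^{-m/2}$, which follows from Anderson's inequality and $n\ge m+1$. Summing over $V$ and using Jensen's inequality,
$$\mathcal R_n\le Cn^2\binom pk^{2/m}\le C^{n/m}(1+\Delta).\qquad∎$$

### 6.4. The estimator $\tilde\theta$ and proof of Theorem 3.4

Split the sample into parts of sizes $n_2=\lceil\eta n\rceil$ and $n_1=n-n_2$. For $1\le j\le p$, let $\hat\theta_j$ be a least-squares estimator over $\Theta[j,p]$, computed on the part of size $n_1$. Let $Q_j$ be its mean squared residual on the other part. Define
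$$\tilde\theta=\hat\theta_{\hat k},\qquad\hat k\in\arg\min_j\ e^{j/n_2}Q_j .$$

In this proof, constants may depend on $\eta$. Replacing $k$ by $k\wedge\operatorname{rank}\Sigma$ leaves $T$ unchanged. So by Lemma 2.2(a) we may assume $k\le d^*(r)\le n$ and $k\le r^2d^*(r)$. Either hypothesis of the theorem makes $n_1$ and $n_2$ larger than any required constant.

Condition on $\boldsymbol\epsilon$. Let $\varsigma_1^2$ and $\varsigma_2^2$ be its mean squares on the two parts; both have expectation at most $C$. Write $t_j=|\hat\theta_j-\theta_0|$.

**Step 1: the cost of selection.** Condition also on the first part. Let $c_1,c_2$ be the constants of Lemma 7.3. Let $U$ be the smallest $u\ge0$ such that
$$\varsigma_2^2+c_1t_j^2/4\le e^{u+j/n_2}Q_j\qquad\text{for all }j.$$
This inequality is automatic if $t_j=0$. Otherwise apply Lemma 7.3 to the line spanned by $\theta_0-\hat\theta_j$, with center $0$ and $R=t_j/2$. For a line, $M(2)=2$ and $d^*(3)<2$. We obtain
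$$\mathbb P(U>u)\le\sum_j4e^{-c_2(n_2u+j)}\le Ce^{-c_2n_2u},$$
and so $\mathbb Ee^{2U}\le1+C/n_2$.

Next, $Q_k$ has mean $\varsigma_2^2+t_k^2$ and variance at most $C(\varsigma_2^2t_k^2+t_k^4)$. Thus $\mathbb EQ_k^2\le(\varsigma_2^2+Ct_k^2)^2$. By the definition of $\hat k$,
$$\varsigma_2^2+c_1t_{\hat k}^2/4\le e^{U+k/n_2}Q_k .$$
The Cauchy–Schwarz inequality bounds the mean of the right side by $e^{(k+C)/n_2}(\varsigma_2^2+Ct_k^2)$. Therefore
$$\mathbb Et_{\hat k}^2\le C\big(t_k^2+\varsigma_2^2k/n\big).\tag{6.3}$$

It remains to bound $t_k$. We use only that the mean squared residual of $\hat\theta_k$ on the first part is at most $\varsigma_1^2$.

**Step 2: large $r$.** Assume $n\ge(1+4\eta)d^*(r)+C$, and put $\rho=r^{1-\eta/2}$. We have $(1-\eta)^2(1-\eta/2)(1+4\eta)\ge1$. Hence Lemma 2.2(b) gives
$$d^*(\rho)\le\frac{d^*(r)}{1-\eta/2}<(1-\eta)n_1 .$$
With $\Lambda=\rho(\log\rho)^{1/\eta}$, Lemma 7.2 yields
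$$\mathbb P(R<t_k\le2R)\le(C\Lambda\varsigma_1/R)^{\eta n_1/2}.$$
So $\mathbb Et_k^2\le C\Lambda^2\varsigma_1^2$ by (6.1). By (6.3), the risk is at most $C(\Lambda^2+1)$. This is at most $r^2$ for $r\ge r_0(L,\eta)$. Since $d^*\ge1$, this also covers the hypothesis $n\ge Cd^*(r)$ when $r\ge r_0$.

**Step 3: $r\le r_0$ and $n\ge Cd^*(r)$.** Put $D=\log M(2)$. Lemma 2.2 gives $n_1>2d^*(3)$ and $D\le242r^2d^*(r)\le n_1$. If $\varsigma_1=0$, Lemma 7.3 gives $t_k=0$ almost surely. Otherwise it gives
$$\mathbb P(R<t_k/\varsigma_1\le2R)\le2e^D(1+c_1R^2)^{-c_2n_1}.$$
The right side equals one at some $R$ with $R^2\le CD/n_1$. Integrating beyond this point in (6.1) yields $\mathbb Et_k^2\le C\varsigma_1^2D/n_1$. By (6.3), the risk is at most $C'r^2d^*(r)/n\le r^2$. ∎

## 7. Deviation inequalities

**Lemma 7.1.** There are constants $\tau\ge2$ and $c>0$ such that, if $\epsilon$ is independent of $X$ and $\mathbb E\epsilon^2\le1$, then for all $v\in F$,
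$$\mathbb E\,\frac{\tau^2+\epsilon^2}{\tau^2+(\epsilon+Xv)^2}\le(1+c|v|^2)^{-1/2}.$$

*Proof.* Put $a=\epsilon/\tau$, $Z=Xv/\tau$, $t=|v|/\tau$ and $W=1+(a+Z)^2$. The ratio is $g=(1+a^2)/W$, and
$$g-1+\frac{2aZ}{1+a^2}=\frac{Z^2}W\Big[\frac{2a^2+2a(a+Z)}{1+a^2}-1\Big]\le2|a|Z^2-\frac{Z^2}W .$$
Let $t\le1$. The events $|Z|\ge t/(8L)$, $|Z|\le2$ and $|a|\le1$ each have probability at least $3/4$. Hence $\mathbb E[Z^2/W]\ge t^2/(2560L^2)$. Since $Z$ is centered, $\mathbb Eg\le1-ct^2$ for $\tau$ large.

For $t\ge1$, (A.1) gives $\mathbb E[1/W\mid a]\le\min(1-c,\pi L/t)$. So $\mathbb Eg\le\min(1-c/2,2\pi L/t)$ for $\tau$ large. These bounds imply the lemma. ∎

From now on, assume also (A.2), and let $T\neq\{0\}$ be any finite union of subspaces. Put $D=\log M(2)\ge\log2$.

We use Dudley's inequality [15, Theorem 8.1.6]. If a process on a set $A$ has $L$-sub-Gaussian increments, then with probability at least $1-2e^{-u}$ its oscillation is at most
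$$C\Big(\int_0^\infty\sqrt{\log\mathcal N(A,t)}\,dt+\sqrt u\operatorname{diam}A\Big),$$
where $\mathcal N(A,t)$ is the covering number. Let $A=T\cap B(x_0,s)$. Since $M(2^j)\le M(2)^j$, the integral is at most $Cs\sqrt D$. So for any unit vector $b\in\mathbb R^n$ and $w>0$,
$$\mathbb P\Big(\sup_{x,y\in A}\langle b,\mathbf X(x-y)\rangle\ge w\Big)\le e^{D-cw^2/s^2}.\tag{7.1}$$
A union bound over a $1/2$-net of the unit sphere gives
$$\mathbb P\Big(\sup_{x,y\in A}|\mathbf X(x-y)|\ge w\Big)\le5^ne^{D-cw^2/s^2}.\tag{7.2}$$

For a center $\theta_0\in T$ and $R>0$, write
$$\mathcal A_R=\{\theta_0-x:\ x\in T,\ R<|\theta_0-x|\le2R\}.$$

**Lemma 7.2.** Let $\rho\ge3$, $0<\eta\le1/2$ and $d^*(\rho)<(1-\eta)n$. Put $\Lambda=\rho(\log\rho)^{1/\eta}$. For all $a\in\mathbb R^n$ and $R,z>0$,
$$\mathbb P\Big(\inf_{v\in\mathcal A_R}|a+\mathbf Xv|\le\frac{R\sqrt n}z\Big)\le\Big(\frac{C(L,\eta)\Lambda}z\Big)^{\eta n/2}.$$

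*Proof.* After a dilation we may take $R=z$. We may also assume $R\ge\rho$, since otherwise the bound is trivial.

Apply Lemma 2.1 at radius $\rho$ with $d=(1-\eta)n$, and put $\tau_i=\sqrt{1+s_i^2}\le2\rho$. Keep the balls $B(x_i,5s_i)$ that meet $\theta_0-\mathcal A_R$, and choose $y_i$ in each intersection. By (2.1), $\sum_i\tau_i^d\le(9R)^d$.

Lemma 2.2(c) gives $D\le Cn\log R$. By (7.2) and a union bound, outside an event of probability $R^{-n}$,
$$|\mathbf X(x-y_i)|\le C\tau_i\sqrt{n\log R}\qquad\text{for all }i\text{ and all }x\in T\cap B(x_i,5s_i).$$
In that case, the event of the lemma forces $|a+\mathbf X(\theta_0-y_i)|\le C\tau_i\sqrt{n\log R}$ for some $i$. The vector $\mathbf X(\theta_0-y_i)$ has density at most $(L/R)^n$. So the probability is at most
$$R^{-n}+\sum_i\Big(\frac{C\tau_i\sqrt{\log R}}R\Big)^n\le(C\log R)^{n/2}(\rho/R)^{\eta n}.$$
To conclude, use $\log R\le\eta^{-1}(\log\rho)(R/\rho)^\eta$. ∎

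**Lemma 7.3.** There are constants $c_1,c_2$ with the following property. If $n>2d^*(3)$ and $|a|^2=n\varsigma^2$, then for all $R>0$ and $u\ge0$,
$$\mathbb P\Big(\inf_{v\in\mathcal A_R}\frac{|a+\mathbf Xv|^2}n\le e^{-u}(\varsigma^2+c_1R^2)\Big)\le2e^{D-c_2nu}.$$

*Proof.* With $\rho=3$ and $\eta=1/2$, the bound of Lemma 7.2 reads $(C_3/z)^{n/4}$. Choose $c_1\le1$ with $C_3\sqrt{2c_1}\le e^{-4}$. This settles the case $\varsigma=0$. Otherwise, dilate so that $\varsigma=1$.

Put $S=\sup_{v\in\mathcal A_R}2|\langle a,\mathbf Xv\rangle|/n$. By (7.1),
$$\mathbb P(S\ge w)\le e^{D-cnw^2/R^2}.$$
Let $u_0$ be a large constant. We distinguish three cases.

*Case $u\le u_0$.* Outside an event of probability $e^{-n}$, we have $|\mathbf Xv|^2\ge2c_1nR^2$ on $\mathcal A_R$. The event of the lemma then forces
$$S\ge1-e^{-u}+c_1R^2\ge2R\sqrt{c_1(1-e^{-u})}.$$
Its probability is therefore at most $e^{-n}+e^{D-cnu}$.

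*Case $u>u_0$ and $R\ge e^{-u/4}$.* Here $e^{-u}(1+c_1R^2)\le2e^{-u/2}R^2$. Lemma 7.2 bounds the probability by $(\sqrt2C_3e^{-u/4})^{n/4}\le e^{-nu/32}$.

*Case $u>u_0$ and $R<e^{-u/4}$.* The event forces $S\ge1/2$. Its probability is at most $\exp(D-cne^{u/2})$. ∎
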